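\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\def\DN{\Delta^N_{\infty}}
\def\Dinf{\Delta_{\infty}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal regularity for the normalized infinity Laplacian]%
{Optimal $C^{1,1/3}$ regularity for the \\ inhomogeneous normalized infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the solution to $-\DN u=1$ with zero boundary values on a convex domain of $\R^n$ is locally of class $C^{1,1/3}$, with an estimate independent of $n$, and that the exponent $1/3$ cannot be raised unless the domain is stadium-like. Without convexity, and starting from recent estimates for infinity harmonic functions, we obtain $C^{1,\alpha}$ regularity for every $\alpha<1/3$ in the plane, and for some $\alpha>0$ in every dimension.
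\end{abstract}

\maketitle

\section{Introduction}

We study the interior regularity of the viscosity solution to
\begin{equation}\label{f:dirich}
\begin{cases}
-\DN u = 1 &\text{in}\ \Omega\\
u = 0 &\text{on}\ \partial\Omega\,,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is open and bounded. For a smooth function $\varphi$ with nonvanishing gradient, the infinity Laplacian and its normalized version are
\[
\Dinf\varphi:=\pscal{\nabla^2\varphi\,\nabla\varphi}{\nabla\varphi},\qquad
\DN\varphi:=|\nabla\varphi|^{-2}\Dinf\varphi\,.
\]
Problem \eqref{f:dirich} arises from tug-of-war games with a running payoff, and it has exactly one solution \cite{PSSW, LuWang, ArmSm}.

For infinity harmonic functions, Aronsson's example $|x_1|^{4/3}-|x_2|^{4/3}$ \cite{Aro} shows that the best possible regularity is $C^{1,1/3}$. Savin \cite{Sav} and Evans and Savin \cite{EvSav} proved $C^1$ and $C^{1,\alpha}$ regularity in the plane, and Evans and Smart \cite{EvSm} proved differentiability in all dimensions. Three preprints of 2026 go further. Xu \cite{Xu} obtains $C^{1,1/3}$ regularity in the plane. Sobral, Teixeira and Urbano \cite{STU} derive from his work uniform planar estimates for all exponents below $1/3$. OpenAI \cite{OAI} obtains a $C^{1,\alpha}$ estimate for $n\geq3$, with a non-explicit exponent.

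Less is known in the presence of a source term. For the equation $\Dinf u=f$, Lindgren \cite{Lind} proved differentiability when $f\in C^1$, and Koch, Zhang and Zhou \cite{KZZ} studied the Sobolev regularity of powers of $|\nabla u|$ in the plane. Estimates in $C^{1,1/3}$ are available for special classes of solutions, see \cite{ART, WJ}. For problem \eqref{f:dirich} on a convex domain, Crasta and Fragal\`a proved in \cite{CF} that $u^{1/2}$ is concave and that $u\in C^1(\Omega)$. In \cite{CFstad} they showed that $u\in C^{1,1}(\Omega)$ exactly when $\Omega$ is \emph{stadium-like}, that is, when its cut locus and its high ridge coincide. We know of no result between these two levels of regularity.

Our purpose is to determine the exact H\"older exponent of $\nabla u$ on every convex domain, and then to remove the convexity assumption.

The first result states that on a convex domain, in any dimension, $u\in C^{1,1/3}_{\rm loc}(\Omega)$, see Theorem \ref{t:convex}. The constant in the estimate is explicit and does not depend on $n$.

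The second result states that this is optimal on each convex domain which is not stadium-like, see Theorem \ref{t:gap}. If the local modulus of continuity of $\nabla u$ is $o(r^{1/3})$, then $\Omega$ is stadium-like. The best exponent is therefore always either $1/3$ or $1$.

The last two results concern arbitrary domains, and in fact all functions with bounded infinity Laplacian. In the plane such functions are of class $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1/3$, and this range is exact, see Theorem \ref{t:plane} and Remark \ref{r:endpoint}. In any dimension they are of class $C^{1,\beta}_{\rm loc}$ for some $\beta=\beta(n)>0$, see Theorem \ref{t:any}. In particular, the $C^1$ regularity proved in \cite{CF} holds on every domain.

Theorems \ref{t:convex} and \ref{t:gap} rely only on published results. Theorems \ref{t:plane} and \ref{t:any} use the estimates of the preprints \cite{STU} and \cite{OAI} respectively, in the form recalled in Theorem \ref{t:harm}. We do not reach the exponent $1/3$ on non-convex domains, see Remark \ref{r:open}.

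Section \ref{secprel} collects the definitions and the results we quote. Sections \ref{secconvex} and \ref{secgap} deal with convex domains, Section \ref{secplane} with planar domains, and Section \ref{secany} with the general case.

\section{Preliminaries}\label{secprel}

We first fix the notion of solution, and then list the known facts that we need. A function $\varphi$ of class $C^2$ \emph{touches $u$ from above} (\emph{below}) at $x$ if $u-\varphi$ has a local maximum (minimum) at $x$. For a symmetric matrix $A$ we write $A[\xi]:=\pscal{A\xi}{\xi}$.

\begin{definition}
Let $U\subset\R^n$ be open, $u,f\in C(U)$ and $M\geq0$.

(i) We write $\Dinf u\geq-M$ if $\Dinf\varphi(x)\geq-M$ whenever $\varphi$ touches $u$ from above at $x$. We write $|\Dinf u|\leq M$ if this holds for both $u$ and $-u$. When $M=0$, the latter means that $u$ is \emph{infinity harmonic}.

(ii) We say that $u$ solves $-\DN u=f$ if the following holds. When $\varphi$ touches $u$ from above at $x$, then at this point $-\Dinf\varphi\leq f|\nabla\varphi|^2$, and moreover $-\lambda_{\max}(\nabla^2\varphi)\leq f$ if $\nabla\varphi=0$. When $\varphi$ touches $u$ from below, the opposite inequalities hold, with $\lambda_{\min}$ in place of $\lambda_{\max}$.
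\end{definition}

\begin{remark}\label{r:lip}
Suppose that $|\Dinf u|\leq M$ or $-\DN u=f$, and let $\overline B_r(y)\subset U$. The function $\varphi(x)=b|x-y|-c|x-y|^2$ satisfies $\Dinf\varphi=-2c|\nabla\varphi|^2$ for $x\neq y$. If $c$, and then $b$, are large, it cannot touch $u$ from above in $B_r(y)\setminus\{y\}$, and so $u-u(y)\leq\varphi$ in $B_r(y)$. Hence $u$ is locally Lipschitz. If $|u|\leq1$ and $|\Dinf u|\leq1$ in $B_1$, the Lipschitz constant in $B_{3/4}$ is bounded by an absolute constant.

A test function touching an $L$-Lipschitz function has gradient of length at most $L$ at the contact point. Thus \emph{a solution to $-\DN u=f$ has locally bounded infinity Laplacian}: locally, $|\Dinf u|\leq L^2\sup|f|$.
\end{remark}

For a convex domain $\Omega$ we set
\[
d:=\dist(\cdot,\partial\Omega),\qquad \rho:=\max_{\overline\Omega}d,\qquad H:=\{x\in\Omega:\ d(x)=\rho\}.
\]
The function $d$ is concave in $\Omega$, so the \emph{high ridge} $H$ is compact and convex. The domain is called \emph{stadium-like} if $H$ is the closure of the set of points of $\Omega$ where $d$ is not differentiable.

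\begin{theorem}[Crasta and Fragal\`a]\label{t:CF}
Let $\Omega$ be open, bounded and convex, and let $u$ solve \eqref{f:dirich}. Then:
\begin{itemize}
\item[(i)] $u>0$, $u^{1/2}$ is concave, and $u\in C^1(\Omega)$ \cite[Theorems 6 and 16]{CF};
\item[(ii)] $u\leq\rho d-d^2/2$ and $\max u=\rho^2/2$ \cite[Section 3]{CFstad};
\item[(iii)] $u\in C^{1,1}(\Omega)$ if and only if $\Omega$ is stadium-like \cite[Theorem 4]{CFstad}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:harm}
Let $h$ be bounded and infinity harmonic in $B_1\subset\R^n$. The estimate
\[
[\nabla h]_{C^{0,\alpha}(B_{1/2})}\leq C(n,\alpha)\osc_{B_1}h
\]
holds in the following cases:
\begin{itemize}
\item[(i)] $n=2$ and $\alpha$ is any number in $(0,1/3)$ \cite[Theorem 1.3]{STU};
\item[(ii)] $n\geq3$ and $\alpha=\alpha_n$ is a suitable number in $(0,1/3]$ \cite[Theorem 1.1]{OAI}.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:liouville}
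An infinity harmonic function $h$ on $\R^2$ with $|h(z)|\leq C(1+|z|)^{1+\alpha}$ for some $\alpha<1/3$ is affine. Indeed, for $\alpha<\alpha'<1/3$, case (i) gives $[\nabla h]_{C^{0,\alpha'}(B_{R/2})}\leq CR^{\alpha-\alpha'}$, which tends to $0$ as $R\to\infty$.
\end{remark}

Throughout, $\eta$ is an even mollifier supported in $B_1$, and $\eta_r:=r^{-n}\eta(\cdot/r)$.

\begin{remark}\label{r:affine}
We shall use two standard facts about a continuous function $v$.

(a) Suppose that $|v(z+a)+v(z-a)-2v(z)|\leq\omega$ for $z\in B_r(x)$ and $|a|\leq r$. Since $\eta$ and $\nabla^2\eta$ are even and $\nabla^2\eta$ has zero mean, in $B_r(x)$ we have $|v-v*\eta_r|\leq\omega$ and $|\nabla^2(v*\eta_r)|\leq C\omega r^{-2}$. Hence $v$ is within $C\omega$ of an affine function in $B_r(x)$.

(b) Let $\alpha\in(0,1)$. If on every small ball $B_r(x)$ the function $v$ is within $Cr^{1+\alpha}$ of an affine function, then $v\in C^{1,\alpha}_{\rm loc}$, with a corresponding estimate (Campanato's criterion).
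\end{remark}

\section{$C^{1,1/3}$-regularity of solutions on convex domains}\label{secconvex}

The goal of this section is the following estimate.

\begin{theorem}\label{t:convex}
Let $\Omega\subset\R^n$ be open, bounded and convex, and let $u$ solve \eqref{f:dirich}. Then
\[
|\nabla u(x)-\nabla u(y)|\leq 90\,\rho\left(\frac{|x-y|}{\min\{d(x),d(y)\}}\right)^{1/3}\qquad\forall x,y\in\Omega\,.
\]
\end{theorem}

As in \cite{CF}, the estimate comes from semiconcavity. We call $u$ \emph{semiconcave with constant $K\geq0$} on a convex set if $u-\frac K2|\cdot|^2$ is concave there. In this case every $p$ in the super-differential $D^+u(x)$ satisfies
\[
u(z)\leq u(x)+\pscal{p}{z-x}+\tfrac K2|z-x|^2 .
\]
In \cite{CFd, CF}, two super-gradients at the same point are excluded by means of a test function which is strongly concave in one direction. The next lemma is a quantitative form of that idea, for super-gradients at different points.

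\begin{lemma}\label{l:semi}
Let $u$ be $L$-Lipschitz and semiconcave with constant $K$ in an open convex set $U$, and assume that $\Dinf u\geq-M$ in $U$. Let $\overline B_R(x),\overline B_R(y)\subset U$ and $|x-y|\leq R$. Then, for all $p\in D^+u(x)$ and $q\in D^+u(y)$,
\[
|p-q|^3\leq2560\,\Big(M+2KL^2+\frac{10L^3}{R}\Big)\,|x-y|\,.
\]
\end{lemma}

\begin{proof}
We may assume that $|q|\geq|p|$, $y=0$ and $u(0)=0$. Set $\xi:=q-p$, $\sigma:=|\xi|\leq2L$ and $r:=|x|$. Note that $\pscal{q}{\xi}\geq\sigma^2/2$. If $\sigma\leq Kr$, then $\sigma^3\leq4KL^2r$ and we are done. So assume that $\sigma>Kr$, and fix $h>\frac52\sigma r$.

For $z\in U$ we have $u(z)\leq\pscal{q}{z}+\frac K2|z|^2$. Using this at the point $x$, we also get
\[
u(z)\leq u(x)+\pscal{p}{z-x}+\tfrac K2|z-x|^2
\leq\pscal{p}{z}+\pscal{\xi}{x}+\tfrac32Kr^2+K|z|^2 .
\]
Since $\pscal{\xi}{x}+\frac32Kr^2<h$, the two bounds give
\begin{equation}\label{f:wedge}
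u(z)\leq\pscal{q}{z}+K|z|^2-\big(\pscal{\xi}{z}-h\big)_+\,.
\end{equation}
Define
\[
g(s):=\frac s8+\frac{s^2}{32h},\qquad A:=K+\frac h{R^2},\qquad
\varphi(z):=\pscal{q}{z}+A|z|^2-g(\pscal{\xi}{z}).
\]
On $[-2h,2h]$ we have $0\leq g'\leq\frac14$, and $g(-2h)=-h/8$, $g(2h)=3h/8$. By \eqref{f:wedge}, writing $s=\pscal{\xi}{z}$,
\[
u(z)-\varphi(z)\leq g(s)-(s-h)_+-h|z|^2/R^2 .
\]
So $u-\varphi$ is negative on the boundary of the set $\{|z|\leq R,\ |s|\leq2h\}$. As it vanishes at the origin, it has a maximum at an interior point $z$ of this set. The vector $\zeta:=\nabla\varphi(z)=q+2Az-g'(s)\xi$ satisfies
\[
|\zeta|\leq L,\qquad \pscal{\zeta}{\xi}\geq\frac{\sigma^2}4-4Ah,\qquad
2A|\zeta|^2-\frac{\pscal{\zeta}{\xi}^2}{16h}=\Dinf\varphi(z)\geq-M\,.
\]
If $\sigma^2\geq32Ah$, then $\pscal{\zeta}{\xi}\geq\sigma^2/8$, and therefore
\[
\sigma^4\leq1024\,h\,(M+2AL^2)\,.
\]
If $\sigma^2<32Ah$, the same inequality follows from $\sigma^2\leq4L^2$. To conclude, let $h\downarrow\frac52\sigma r$ and observe that $\frac52\sigma r\leq5LR$.
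\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
The function $v:=u^{1/2}$ is concave and positive, so $|\nabla v|\leq v/d$. Since $u\leq\rho d$, we obtain
\[
|\nabla v|^2\leq\rho/d,\qquad|\nabla u|=2v|\nabla v|\leq2\rho\,.
\]
Let $\delta:=\min\{d(x),d(y)\}$. If $|x-y|>\delta/3$, the claim follows from the bound on $|\nabla u|$. Otherwise we apply Lemma \ref{l:semi} in the convex set $U:=\{d>\delta/2\}$, with $R=\delta/3$, $L=2\rho$ and $M=4\rho^2\leq4\rho^3/\delta$. As in \cite[Proposition 13]{CF}, $u=v^2$ is semiconcave in $U$ with constant $K=4\rho/\delta\geq2\sup_U|\nabla v|^2$. We get
\[
|\nabla u(x)-\nabla u(y)|^3\leq2560\cdot276\,\rho^3\,\frac{|x-y|}{\delta}\leq90^3\rho^3\,\frac{|x-y|}{\delta}\,.\qedhere
\]
\end{proof}

\begin{remark}
The solution to $-\Dinf u=1$ with zero boundary values on a convex domain is also locally semiconcave \cite{CFd, CFstad}. By Lemma \ref{l:semi}, it belongs to $C^{1,1/3}_{\rm loc}(\Omega)$ as well.
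\end{remark}

\section{Optimality of the exponent on convex domains}\label{secgap}

We now identify the convex domains on which Theorem \ref{t:convex} can be improved. For a compact set $E\subset\Omega$, let
\[
\omega_E(r):=\sup\big\{|\nabla u(x)-\nabla u(y)|:\ x,y\in E,\ |x-y|\leq r\big\}.
\]

\begin{theorem}\label{t:gap}
Let $\Omega\subset\R^n$ be open, bounded and convex, and let $u$ solve \eqref{f:dirich}. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is stadium-like;
\item[(ii)] $u\in C^{1,1}(\Omega)$;
\item[(iii)] $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>1/3$;
\item[(iv)] $\omega_E(r)=o(r^{1/3})$ as $r\to0$, for every compact $E\subset\Omega$;
\item[(v)] $\Omega=\{x\in\R^n:\ \dist(x,H)<\rho\}$.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{t:CF}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. We assume (iv) and prove (v) and (i), according to the following plan.
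\begin{itemize}
\item[Step 1.] The mollifications of $u$ are super-solutions, up to an error tending to zero.
\item[Step 2.] The function $P:=\frac12|\nabla u|^2+u$ satisfies $P\geq\rho^2/2$ in $\Omega$.
\item[Step 3.] This inequality determines the shape of $\Omega$.
\end{itemize}

\begin{remark}
The study of $P$ along the gradient flow comes from \cite{CFd, CFstad}. Step 1 is modelled on the commutator estimate of Constantin, E and Titi \cite{CET} for the Euler equations, in which the threshold $1/3$ appears in the same way.
\end{remark}

\textbf{Step 1.}
Fix $x_0\in\Omega$, and consider the compact convex sets $E_0:=\{u\geq u(x_0)/2\}$ and $E:=\{u\geq u(x_0)/4\}$. Let $u_\e:=u*\eta_\e$. We claim that there are positive numbers $\kappa_\e\to0$ such that
\begin{equation}\label{f:almost}
\Dinf u_\e+|\nabla u_\e|^2\leq\kappa_\e\qquad\text{in }E_0\,.
\end{equation}

Let $K$ be a semiconcavity constant of $u$ in $E$. In the interior of $E$, the distributional Hessian of $\frac K2|\cdot|^2-u$ is a positive semidefinite matrix measure. By Alexandrov's theorem \cite[Chapter 6]{EG}, $u$ is twice differentiable almost everywhere, and the absolutely continuous part of this measure has density $A:=KI-\nabla^2u\geq0$. At the points of twice differentiability, the super-solution property gives
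\begin{equation}\label{f:ae}
A[\nabla u]\geq(K+1)|\nabla u|^2 .
\end{equation}
Let $x\in E_0$, with $\e$ so small that $B_\e(x)\subset E$ for all such $x$. Discarding the singular part of the measure, we get
\begin{equation}\label{f:acpart}
KI-\nabla^2u_\e(x)\geq(A*\eta_\e)(x)\,.
\end{equation}
Set $\xi:=\nabla u_\e(x)$ and $\omega:=\omega_E(2\e)$. Then $|\nabla u-\xi|\leq\omega$ in $B_\e(x)$, and $|\Delta u_\e(x)|\leq C\omega/\e$. On vector fields $V$, consider the seminorm
\[
\|V\|:=\Big(\int\eta_\e(x-y)\,A(y)[V(y)]\,dy\Big)^{1/2}.
\]
By \eqref{f:ae} and Jensen's inequality, $\|\nabla u\|\geq\sqrt{K+1}\,|\xi|$. By \eqref{f:acpart} and (iv),
\[
\|\nabla u-\xi\|^2\leq\omega^2\tr(A*\eta_\e)(x)\leq nK\omega^2+C\,\frac{\omega^3}{\e}\longrightarrow0
\]
uniformly in $x\in E_0$. The triangle inequality gives $\|\xi\|\geq\sqrt{K+1}\,|\xi|-o(1)$. Since $|\xi|\leq2\rho$, using \eqref{f:acpart} again we find
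\[
K|\xi|^2-\Dinf u_\e(x)\geq\|\xi\|^2\geq(K+1)|\xi|^2-o(1)\,,
\]
which is \eqref{f:almost}.

\medskip
\textbf{Step 2.}
Set $P_\e:=\frac12|\nabla u_\e|^2+u_\e$, so that \eqref{f:almost} reads $\pscal{\nabla P_\e}{\nabla u_\e}\leq\kappa_\e$. Let $\gamma_\e$ solve $\dot\gamma_\e=\nabla u_\e(\gamma_\e)$ with $\gamma_\e(0)=x_0$. The function $u_\e$ is nondecreasing along $\gamma_\e$, and $u_\e\to u$ uniformly in $E_0$. Hence, for small $\e$, the curve stays in $E_0$ for all positive times, and
\[
\int_0^\infty|\nabla u_\e(\gamma_\e(t))|^2\,dt\leq\rho^2/2\,.
\]
We can thus choose $t_\e\leq\kappa_\e^{-1/2}$ such that $z_\e:=\gamma_\e(t_\e)$ satisfies
\[
|\nabla u_\e(z_\e)|^2\leq\rho^2\kappa_\e^{1/2},\qquad P_\e(z_\e)\leq P_\e(x_0)+\kappa_\e^{1/2}.
\]
Along a subsequence, $z_\e$ converges to a point $z\in E_0$ with $\nabla u(z)=0$ and $u(z)\leq P(x_0)$. As $u^{1/2}$ is concave, $z$ is a maximum point of $u$. Therefore $P(x_0)\geq\rho^2/2$.

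\medskip
\textbf{Step 3.}
Set $Q:=(\rho^2-2u)^{1/2}$. By Step 2, $|\nabla u|\geq Q$ in $\Omega$, and by Theorem \ref{t:CF}(ii), $\{Q=0\}\subset H$. Given $x\in\Omega$, let $\gamma$ be a solution to $\dot\gamma=\nabla u(\gamma)$ with $\gamma(0)=x$. It stays in the compact set $\{u\geq u(x)\}$. As long as $Q(\gamma)>0$,
\[
\frac{d}{dt}Q(\gamma)=-\frac{|\nabla u(\gamma)|^2}{Q(\gamma)}\leq-|\dot\gamma|\leq-Q(\gamma)\,.
\]
So $\gamma$ reaches $\{Q=0\}$, in finite or infinite time, after covering a length at most $Q(x)$. It follows that $\dist(x,H)\leq Q(x)<\rho$. This proves one inclusion in (v), and the other follows from the definition of $H$.

Finally, assume (v). Since $H$ is convex, $d=\rho-\dist(\cdot,H)$ in $\Omega$, and this function is differentiable outside $H$. It is not differentiable at points of $H$, because there $d$ is maximal and decreases with unit speed towards a nearest boundary point. Hence (i) holds, and Theorem \ref{t:gap} is proved. \qed

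\begin{remark}
If (v) holds and $H$ is not a point, then $\partial\Omega$ contains a segment, because $H$ lies in a hyperplane. Thus the exponent $1/3$ is optimal on every strictly convex domain other than a ball. For $n\geq2$ it is also optimal on every convex polytope, since a domain as in (v) has a $C^1$ boundary.
\end{remark}

\section{Regularity of solutions on arbitrary planar domains}\label{secplane}

In two dimensions, dropping convexity costs at most the endpoint exponent.

\begin{theorem}\label{t:plane}
Let $\alpha\in(0,1/3)$. If $u$ is bounded and $|\Dinf u|\leq M$ in $B_1\subset\R^2$, then
\[
[\nabla u]_{C^{0,\alpha}(B_{1/2})}\leq C(\alpha)\big(\|u\|_{L^\infty(B_1)}+M^{1/3}\big).
\]
In particular, on any open set $\Omega\subset\R^2$, every solution to $-\DN u=f$ with $f\in C(\Omega)$ belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$ for all $\alpha<1/3$.
\end{theorem}

We shall estimate mixed second differences. Write $\delta_av(x):=v(x+a)-v(x)$. Since $4\alpha<1+\alpha$, by taking $\mu$ close to $1$ we can fix $\mu,\nu\in(0,1)$ with
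\begin{equation}\label{f:munu}
\mu+\nu=1+\alpha,\qquad4\mu\nu<\mu+\nu\,.
\end{equation}
Set $\Phi(a,b):=|a|^\mu|b|^\nu$. Let $u$ be $1$-Lipschitz in $\overline B_3$, with $|\Dinf u|\leq1$ in $B_3$. For $\e>0$ define
\[
\Lambda(u,\e):=\sup\left\{\frac{(1-|x|)\,\delta_a\delta_bu(x)}{\Phi(a,b)+\e\sqrt{\Phi(a,b)}}\ :\ |x|\leq1,\ 0<|a|,|b|\leq1\right\}.
\]
We have $|\delta_a\delta_bu|\leq2\min\{|a|,|b|\}$, so the quotient tends to $0$ uniformly as $\min\{|a|,|b|\}\to0$. Hence the supremum is finite, and it is attained when it is positive.

It is enough to bound $\Lambda(u,\e)$ by a constant depending only on $\alpha$. Indeed, we can then let $\e\to0$, take $b=\pm a$ and apply Remark \ref{r:affine}; the theorem follows by Remark \ref{r:lip}, scaling and covering. Assume by contradiction that $\Lambda_k:=\Lambda(u_k,\e_k)\to\infty$. The argument has four steps.
\begin{itemize}
\item[Step 1.] We rescale $u_k$ around an extremal parallelogram.
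\item[Step 2.] The two sides of the rescaled parallelogram converge to nonzero vectors $\bar a,\bar b$.
\item[Step 3.] By compactness and Remark \ref{r:liouville}, $\bar a$ and $\bar b$ are parallel.
\item[Step 4.] Moving the four vertices along the gradient, we contradict \eqref{f:munu}.
\end{itemize}

\begin{remark}
The distinction between bounded and unbounded slopes in Step 3 is classical for degenerate equations, see \cite{IS}. Step 4 is a four-point version of the method of Ishii and Lions \cite{IL}. A three-point argument of the same kind is used in \cite[Section 2]{OAI} to obtain uniform flatness.
\end{remark}

\textbf{Step 1.}
Let $(x_k,\tilde a_k,\tilde b_k)$ attain $\Lambda_k$, and set
\[
\ell_k:=\max\{|\tilde a_k|,|\tilde b_k|\},\qquad a_k:=\frac{\tilde a_k}{\ell_k},\qquad b_k:=\frac{\tilde b_k}{\ell_k},\qquad\lambda_k:=\frac{\Lambda_k}{1-|x_k|}\,.
\]
Since $\mu,\nu<1$, we have $\Phi(\tilde a_k,\tilde b_k)\geq\ell_k^\alpha\min\{|\tilde a_k|,|\tilde b_k|\}$. Therefore $\lambda_k\ell_k^\alpha\leq2$, and $\ell_k\to0$. With $s:=(1+\alpha)/2<1$, define
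\begin{gather*}
N_k:=\lambda_k\big(\ell_k^{1+\alpha}+\e_k\ell_k^{s}\big),\qquad
\theta_k:=\frac{\lambda_k\ell_k^{1+\alpha}}{N_k}\in(0,1),\qquad
\Psi_k:=\theta_k\Phi+(1-\theta_k)\sqrt\Phi,\\
v_k(z):=\frac{u_k(x_k+\ell_kz)}{N_k},\qquad
L_k:=\frac1{\lambda_k\ell_k^\alpha}\geq\frac12,\qquad
R_k:=\frac{1-|x_k|}{\Lambda_k^{1/2}\ell_k}\,.
\end{gather*}
The function $v_k$ is $L_k$-Lipschitz in $B_{3R_k}$, and there $|\Dinf v_k|\leq M_k$, where
\begin{equation}\label{f:small}
M_k:=\frac{\ell_k^{1-3\alpha}}{\lambda_k^3}\to0\,;\qquad\text{moreover}\quad\frac{R_k}{L_k}=\Lambda_k^{1/2}\ell_k^{\alpha-1}\to\infty\,.
\end{equation}
In particular $R_k\to\infty$. For $|z|\leq R_k$ we have $1-|x_k+\ell_kz|\geq(1-\Lambda_k^{-1/2})(1-|x_k|)$. So the definition of $\Lambda_k$ gives, for some positive $\kappa_k\to0$,
\begin{equation}\label{f:extremal}
\begin{aligned}
\delta_a\delta_bv_k(z)&\leq(1+\kappa_k)\Psi_k(a,b)\qquad\text{if }|z|,|a|,|b|\leq R_k,\\
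\delta_{a_k}\delta_{b_k}v_k(0)&=\Psi_k(a_k,b_k)\,.
\end{aligned}
\end{equation}
Since $\delta_a\delta_bv_k(z)=-\delta_{-a}\delta_bv_k(z+a)$, for large $k$ we also have
\begin{equation}\label{f:abs}
|\delta_a\delta_bv_k(z)|\leq2\Psi_k(a,b)\qquad\text{if }|z|,|a|,|b|\leq R_k/2\,.
\end{equation}

\medskip
\textbf{Step 2.}
Suppose that $t:=|a_k|\leq|b_k|=1$, and choose $j\geq0$ with $\frac12<2^jt\leq1$. Iterating the identity $\delta_{2a}=2\delta_a+\delta_a^2$ gives
\[
\delta_{a}=2^{-j}\delta_{2^ja}-\sum_{i=0}^{j-1}2^{-i-1}\delta_{2^ia}^2\,.
\]
We apply this, with $a=a_k$, to $\delta_{b_k}v_k$ at the origin. By \eqref{f:extremal} and \eqref{f:abs},
\begin{align*}
\theta_kt^\mu+(1-\theta_k)t^{\mu/2}
&\leq4t+2\sum_{i=0}^{j-1}2^{-i}\big(\theta_k(2^it)^{1+\alpha}+(1-\theta_k)(2^it)^s\big)\\
&\leq C\big(\theta_kt+(1-\theta_k)t^s\big).
\end{align*}
As $\mu<1$ and $\mu/2<s$, it follows that $t$ is bounded away from $0$. The case $|b_k|\leq|a_k|$ is the same, with $\nu$ in place of $\mu$. Passing to a subsequence, we may assume that
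\[
a_k\to\bar a\neq0,\qquad b_k\to\bar b\neq0,\qquad\theta_k\to\theta\in[0,1].
\]
We set $\Psi:=G(\Phi)$, where $G(t):=\theta t+(1-\theta)\sqrt t$ is concave and $G'>0$.

\medskip
\textbf{Step 3.}
By \eqref{f:abs} and Remark \ref{r:affine}(a), for $1\leq r\leq R_k/8$ the function $v_k$ is within $Cr^{1+\alpha}$ of an affine function in $B_r$. Comparing these affine functions on dyadic balls, we find $c_k\in\R$ and $p_k\in\R^2$ such that $w_k:=v_k-c_k-\pscal{p_k}{\cdot}$ satisfies
\[
|w_k(z)|\leq C(1+|z|)^{1+\alpha}\qquad\text{in }B_{R_k/16}\,.
\]
In the same ball, $|w_k-w_k*\eta_r|\leq Cr^s$ for $r\leq1$. Hence the $w_k$ are locally equicontinuous, and a subsequence converges locally uniformly to a function $w$ on $\R^2$ with the same growth. By \eqref{f:extremal},
\begin{equation}\label{f:limit}
|\delta_a\delta_bw(z)|\leq\Psi(a,b)\quad\forall z,a,b\in\R^2,\qquad\delta_{\bar a}\delta_{\bar b}w(0)=\Psi(\bar a,\bar b)>0\,.
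\end{equation}

If a subsequence of $p_k$ converged to some $p$, then $w+\pscal{p}{\cdot}$ would be infinity harmonic, by \eqref{f:small} and the stability of viscosity solutions. By Remark \ref{r:liouville} it would be affine, against \eqref{f:limit}.

So $|p_k|\to\infty$, and we may assume that $p_k/|p_k|\to e$. Dividing the inequalities for $v_k$ by $|p_k|^2$ and passing to the limit, we obtain $\nabla^2w[e]=0$ in the viscosity sense. The restriction of $w$ to a line parallel to $e$ then solves $w''=0$ in the viscosity sense, as one sees by adding to a test function a large multiple of the squared distance from the line. Hence
\[
w(te+ye^\perp)=g(y)+t\,c(y)
\]
for some functions $g$ and $c$. Taking $z=0$, $a=te$ and $b=ye^\perp$ in \eqref{f:limit}, we get $t\,|c(y)-c(0)|\leq G(t^\mu|y|^\nu)=o(t)$ as $t\to+\infty$. Thus $c$ is constant.

Consequently $\delta_a\delta_bw$ depends only on the projections $a',b'$ of $a,b$ onto the line $\R e^\perp$. By \eqref{f:limit}, $\Psi(\bar a,\bar b)\leq\Psi(\bar a',\bar b')$, which forces $\bar a=\bar a'$ and $\bar b=\bar b'$. So $\bar a$ and $\bar b$ are parallel.

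\medskip
\textbf{Step 4.}
We claim that
\begin{equation}\label{f:second}
\nabla^2\Psi\big[(\nabla_b\Psi,\nabla_a\Psi)\big]\geq0\qquad\text{at }(\bar a,\bar b)\,.
\end{equation}
To four points $z_0,\dots,z_3\in\R^2$ we associate the linear coordinates
\[
z:=z_0,\qquad a:=z_1-z_0,\qquad b:=z_2-z_0,\qquad\zeta:=z_3-z_2-z_1+z_0\,.
\]
Let $\tau_k:=(\kappa_k+L_k/R_k)^{1/2}$, which tends to $0$, and define
\begin{gather*}
W:=v_k(z_0)-v_k(z_1)-v_k(z_2)+v_k(z_3),\qquad
S:=|a-a_k|^2+|b-b_k|^2+\frac{|z|^2}{R_k^2},\\
\Theta:=(1+\kappa_k)\Psi_k(a,b)+\frac{L_kR_k}2|\zeta|^2+\tau_kS\,.
\end{gather*}
We maximize $W-\Theta$ over the compact set where $|z|\leq R_k$, $|\zeta|\leq1$, and $|a-a_k|$ and $|b-b_k|$ are at most $\frac12\min\{|\bar a|,|\bar b|\}$. For large $k$, the function $\Theta$ is smooth on this set. At $(z,a,b,\zeta)=(0,a_k,b_k,0)$ we have $W-\Theta\geq-\kappa_k$. On the other hand, $W\leq\delta_a\delta_bv_k(z)+L_k|\zeta|$. By \eqref{f:extremal}, at a maximum point
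\[
-\kappa_k\leq L_k|\zeta|-\frac{L_kR_k}2|\zeta|^2-\tau_kS\leq\frac{L_k}{2R_k}-\tau_kS\,.
\]
Hence $S\leq\tau_k$, and $|\zeta|<1$ for large $k$. So the maximum point is interior, and its coordinates $(a,b)$ converge to $(\bar a,\bar b)$.

Let $(\sigma_0,\sigma_1,\sigma_2,\sigma_3):=(1,-1,-1,1)$. At the maximum point, set $V_i:=\sigma_i\nabla_{z_i}\Theta$ and $V:=(V_0,\dots,V_3)$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} to the functions $\sigma_iv_k$, each of which satisfies $\Dinf(\sigma_iv_k)\geq-M_k$. For every $t>0$ it gives symmetric matrices $X_i$ with
\[
X_i[V_i]\geq-M_k,\qquad{\rm diag}(X_0,\dots,X_3)\leq\nabla^2\Theta+t(\nabla^2\Theta)^2 .
\]
Evaluating on $V$ and letting $t\to0$, we obtain $\nabla^2\Theta[V]\geq-4M_k$.

Denote by $\Theta_z,\Theta_a,\Theta_b,\Theta_\zeta$ the partial gradients of $\Theta$ in the new coordinates. Then
\[
V_0=\Theta_z-\Theta_a-\Theta_b+\Theta_\zeta,\qquad V_1=\Theta_\zeta-\Theta_a,\qquad V_2=\Theta_\zeta-\Theta_b,\qquad V_3=\Theta_\zeta\,.
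\]
In these coordinates the vector $V$ therefore has components
\[
\dot z=V_0,\qquad\dot a=\Theta_b-\Theta_z,\qquad\dot b=\Theta_a-\Theta_z,\qquad\dot\zeta=\Theta_z\,.
\]
We have $|V_0|\leq L_k$ by Remark \ref{r:lip}, and $|\Theta_z|\leq2\tau_k/R_k$. In particular $(\dot a,\dot b)$ converges to $(\nabla_b\Psi,\nabla_a\Psi)(\bar a,\bar b)$. Moreover
\[
-4M_k\leq\nabla^2\Theta[V]\leq(1+\kappa_k)\nabla^2\Psi_k[(\dot a,\dot b)]+4\tau_k^2\frac{L_k}{R_k}+2\tau_k\Big(|\dot a|^2+|\dot b|^2+\frac{L_k^2}{R_k^2}\Big).
\]
Letting $k\to\infty$ and using \eqref{f:small}, we get \eqref{f:second}.

Since $G'>0$ and $G''\leq0$, inequality \eqref{f:second} also holds with $\Phi$ in place of $\Psi$. By Step 3, the vectors $\bar a$, $\bar b$, $\nabla_a\Phi$ and $\nabla_b\Phi$ lie on one line, so we may compute with scalar $a$ and $b$:
\[
0\leq\Phi_{aa}\Phi_b^2+2\Phi_{ab}\Phi_a\Phi_b+\Phi_{bb}\Phi_a^2=\frac{\Phi^3}{a^2b^2}\,\mu\nu\,(4\mu\nu-\mu-\nu)\,.
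\]
This contradicts \eqref{f:munu}, and Theorem \ref{t:plane} is proved. \qed

\begin{remark}\label{r:endpoint}
The estimate of Theorem \ref{t:plane} is false for $\alpha=1/3$. For $r=|x|<1/3$, let
\[
u:=A\,h,\qquad A:=|\log r|^{1/3},\qquad h:=|x_1|^{4/3}-|x_2|^{4/3}.
\]
Then $u(0)=0$, $\nabla u(0)=0$ and $u(x_1,0)/|x_1|^{4/3}\to\infty$ as $x_1\to0$, so $u\notin C^{1,1/3}$. Off the axes,
\[
u_i=A\,h_i\,\big(1+O(A^{-3})\big),\qquad\nabla^2u=A\nabla^2h+O(A^{-2}r^{-2/3}).
\]
Since $h_1^2h_{11}=-h_2^2h_{22}=64/81$ and $h_{12}=0$, we get $\Dinf u=O(1)$ there. At a point $(0,x_2)$ with $x_2\neq0$, no test function touches $u$ from above, while one touching from below satisfies $\Dinf\varphi\leq u_2^2u_{22}=-\frac{64}{81}A^3+O(1)$. The other axis is symmetric, and at the origin every test function has zero gradient. Hence $|\Dinf u|\leq M$ for some $M$. This example also shows that semiconcavity cannot be omitted from Lemma \ref{l:semi}.
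\end{remark}

\section{Regularity of solutions on arbitrary domains}\label{secany}

We finally treat all dimensions $n\geq2$. Let $\alpha:=\alpha_{n+1}$ be the exponent of Theorem \ref{t:harm}(ii) in dimension $n+1$, and set $\beta:=\alpha/(4+3\alpha)$.

\begin{theorem}\label{t:any}
If $u$ is bounded and $|\Dinf u|\leq M$ in $B_1\subset\R^n$, then
\[
[\nabla u]_{C^{0,\beta}(B_{1/2})}\leq C(n)\big(\|u\|_{L^\infty(B_1)}+M^{1/3}\big).
\]
In particular, on any open set $\Omega\subset\R^n$, every solution to $-\DN u=f$ with $f\in C(\Omega)$ belongs to $C^{1,\beta}_{\rm loc}(\Omega)$.
\end{theorem}

The idea is to absorb the source term by adding a variable, as in Aronsson's example. The verification in the viscosity sense follows the one given in \cite[Section 2]{OAI} for the addition of a linear function.

\begin{lemma}\label{l:lift}
Let $\psi(t):=\frac14|3t|^{4/3}$. If $\Dinf u\geq-1$ in $U\subset\R^n$, then $u^+(x,t):=u(x)+\psi(t)$ satisfies $\Dinf u^+\geq0$ in $U\times\R$.
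\end{lemma}

\begin{proof}
No test function touches $u^+$ from above at a point with $t=0$. Let $\varphi$ touch $u^+$ from above at $(x_0,t_0)$, with $t_0\neq0$. Then $\chi:=\varphi-\psi$ touches $(x,t)\mapsto u(x)$ from above, so $\chi_t=0$ and $\chi_{tt}\geq0$ at $(x_0,t_0)$. Set $p:=\nabla_x\chi(x_0,t_0)$ and $q:=\psi'(t_0)$. Since $(\psi')^2\psi''=1$, at $(x_0,t_0)$ we have
\[
\Dinf\varphi=\nabla^2\chi[(p,q)]+1\,.
\]
If $p=0$, this is positive. If $p\neq0$, the function $x\mapsto\chi\big(x,\,t_0+q\pscal{p}{x-x_0}/|p|^2\big)$ touches $u$ from above at $x_0$. Its gradient there is $p$, and its infinity Laplacian is $\nabla^2\chi[(p,q)]$, which is therefore at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
We may assume that $|u|\leq1$ and $M\leq1$. By Remark \ref{r:lip}, $u$ is $C$-Lipschitz in $B_{3/4}$. Let $x_0\in B_{2/3}$ and $r\leq1/20$, and let $\mathcal B\subset\R^{n+1}$ be the ball of radius $r$ centred at $(x_0,0)$. By Jensen's existence theorem and comparison principle \cite{Jen}, there is an infinity harmonic function $h$ in $\mathcal B$ with $h(x,t)=u(x)$ on $\partial\mathcal B$, and $\osc_{\mathcal B}h\leq Cr$. Lemma \ref{l:lift}, applied to $u$ and to $-u$, and the comparison principle give
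\[
u(x)+\psi(t)-\psi(r)\leq h(x,t)\leq u(x)-\psi(t)+\psi(r)\qquad\text{in }\mathcal B\,.
\]
Thus $|u-h(\cdot,0)|\leq2r^{4/3}$ in $B_r(x_0)$. By Theorem \ref{t:harm}(ii), the $C^{0,\alpha}$ seminorm of $\nabla h$ on the concentric ball of radius $r/2$ is at most $Cr^{-\alpha}$. So, for $s\leq r/2$, the function $u$ is within
\[
C\big(r^{4/3}+s^{1+\alpha}r^{-\alpha}\big)
\]
of an affine function in $B_s(x_0)$. For small $s$ we may choose $r=s^{3(1+\alpha)/(4+3\alpha)}$, and then both terms equal $s^{1+\beta}$. The estimate follows from Remark \ref{r:affine}(b), and the last assertion from Remark \ref{r:lip}.
\end{proof}

\begin{remark}\label{r:open}
We do not know whether the solution to \eqref{f:dirich} belongs to $C^{1,1/3}_{\rm loc}(\Omega)$ when $\Omega$ is not convex. In the plane only the endpoint is missing, and by Remark \ref{r:endpoint} a proof would have to use more than the boundedness of $\Dinf u$. For $n\geq3$, the analogue of Theorem \ref{t:plane} would include the $C^{1,\alpha}$ regularity of infinity harmonic functions for all $\alpha<1/3$, which to our knowledge is open. Our proof uses the dimension only in Step 3, to apply Remark \ref{r:liouville} and to conclude that two vectors orthogonal to $e$ are parallel.
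\end{remark}

\end{document}
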